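# A short proof of Ueltschi's cycle formula for the ideal Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueltschi proved that the off-diagonal correlation function of the ideal Bose gas is a Gaussian-weighted sum of the densities of finite Feynman cycles, plus the density of infinite cycles. We prove this in a few lines, in every dimension and at every density and temperature. The proof has no volume-dependent division into short and long cycles, and it uses no estimate on partition functions. Two complements give a finite-volume version with an explicit error and show that no subsequence of volumes is needed.

## 1. Introduction

### Setting

Fix $d\ge1$ and $0<\beta,\rho<\infty$. For $N=1,2,\dots$, place $N$ non-interacting bosons in the periodic cube of side $L=(N/\rho)^{1/d}$. The heat kernel of this cube, written as a sum over images and as a Fourier series, is

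$$
p_t(x)=\frac1{(4\pi t)^{d/2}}\sum_{w\in L\mathbb Z^d}e^{-|x+w|^2/4t}
=\frac1{L^d}\sum_{k\in\frac{2\pi}{L}\mathbb Z^d}e^{-t|k|^2}\cos(k\cdot x).
\tag{1}
$$

Put $q_n=L^dp_{n\beta}(0)$. The canonical partition functions $Y(j)$ of $j$ particles in this cube are given, for $|s|<1$, by

$$
\sum_{j\ge0}Y(j)s^j=\prod_k\bigl(1-se^{-\beta|k|^2}\bigr)^{-1}
=\exp\sum_{n\ge1}\frac{q_n}{n}s^n .
\tag{2}
$$

We use the definitions of [U, §2] with zero interaction. The off-diagonal correlation function, the density of particles in cycles of length $n$, and the coefficient relating them are

$$
\sigma_L(x)=\sum_{n=1}^Np_{n\beta}(x)\frac{Y(N-n)}{Y(N)},\qquad
\varrho_L(n)=p_{n\beta}(0)\frac{Y(N-n)}{Y(N)},\qquad
c_{n,L}(x)=\frac{p_{n\beta}(x)}{p_{n\beta}(0)},
$$

with $\varrho_L(n)=0$ for $n>N$. Thus

$$
\sigma_L(x)=\sum_{n\ge1}c_{n,L}(x)\varrho_L(n),\qquad
\varrho_L(n)\ge0,\qquad
\sum_{n\ge1}\varrho_L(n)=\rho .
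\tag{3}
$$

The last identity says that every particle lies in exactly one cycle. It is the case $j=N$ of the recursion obtained by differentiating (2),

$$
jY(j)=\sum_{n=1}^jq_nY(j-n).
\tag{4}
$$

The main result of [U] is the following.

**Theorem 1** (Ueltschi [U, Theorem 1]). *There is a sequence of increasing cubes along which $\sigma_L(x)$, $c_{n,L}(x)$ and $\varrho_L(n)$ converge for all $x\in\mathbb R^d$ and all $n\ge1$. The limits $\sigma(x)$ and $\varrho(n)$ satisfy*

$$
\sigma(x)=\sum_{n\ge1}e^{-|x|^2/4n\beta}\varrho(n)+\varrho(\infty),
\qquad\text{where}\quad
\varrho(\infty):=\rho-\sum_{n\ge1}\varrho(n).
$$

In particular $\sigma(x)\to\varrho(\infty)$ as $|x|\to\infty$. The Penrose–Onsager order parameter therefore equals Feynman's density of infinite cycles.

### Previous work

Sütő [S1, S2] proved that the ideal gas has infinite cycles exactly when it condenses, and he computed the limits $\varrho(n)$.

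The shortest earlier proof of Theorem 1 that I know is the original one [U, §3]. It splits the sum in (3) at $n=cL^2$. It treats the short cycles by dominated convergence and the long cycles by comparing theta series with Gaussian integrals. It then lets $L\to\infty$ and $c\to\infty$.

Later work on the relation between cycles and off-diagonal order also separates cycles at or near the scale $L^2$.

- Chevallier and Krauth [CK] identify the order parameter in three dimensions with the weight of cycles of length $n\gg L^2$.
- Sütő [S4] revisits the ideal gas in a paper aimed at interacting systems. He analyses the kernel separately for $n\ll L^2$, $n\asymp L^2$ and $n\gg L^2$, and refers to [U] for Theorem 1.
- König, Vogel and Zass [KVZ] prove off-diagonal long-range order for several boundary conditions. They use a Poisson representation, concentration estimates and a threshold $L^2\sqrt{\log N}$.

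### What is new

The main contribution is the proof of Theorem 1 in §2. We take the limit of $\rho-\sigma_L(x)$ instead of $\sigma_L(x)$. The cycle expansion of this difference converges uniformly in the volume, whatever the cycle densities are, so the limit can be taken term by term.

The two-line inequality (5) behind this is standard in the geometry of lattices; see the Gaussian method of Banaszczyk [B], and [DR] for the pairing argument. I have not found it applied to this problem.

Sections 4 and 5 are complements, and the proof of Theorem 1 uses neither. Section 4 gives a finite-volume formula with error at most $8\rho|x|^2/L^2$, which appears to be new. Section 5 gives an elementary derivation of Sütő's values of $\varrho(n)$, and so removes the subsequence.

## 2. Proof of Theorem 1

For all $n$, $L$ and $x$,

$$
e^{-|x|^2/4n\beta}\le c_{n,L}(x)\le1 .
\tag{5}
$$

The upper bound is $\cos\le1$ in the second sum of (1). The lower bound is $\cosh\ge1$ in the first sum: average the terms $w$ and $-w$ to get

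$$
\sum_we^{-|x+w|^2/4t}
=e^{-|x|^2/4t}\sum_we^{-|w|^2/4t}\cosh\frac{x\cdot w}{2t}
\ \ge\ e^{-|x|^2/4t}\sum_we^{-|w|^2/4t}.
$$

Since $0\le\varrho_L(n)\le\rho$, a diagonal argument gives a sequence of increasing cubes along which $\varrho_L(n)$ has a limit $\varrho(n)$ for every $n$, and $\sum_n\varrho(n)\le\rho$. For fixed $n$ and $x$ we have $c_{n,L}(x)\to e^{-|x|^2/4n\beta}$, because only the term $w=0$ of (1) survives. Indeed, for $L\ge2|x|$ the other terms sum to at most $\sum_{m\in\mathbb Z^d\setminus\{0\}}e^{-L^2|m|^2/16t}$, which tends to $0$.

By (3),

$$
\rho-\sigma_L(x)=\sum_{n\ge1}\bigl(1-c_{n,L}(x)\bigr)\varrho_L(n).
\tag{6}
$$

By (5), $0\le1-c_{n,L}(x)\le|x|^2/(4n\beta)$. Hence the terms with $n>M$ sum to at most $\rho|x|^2/(4M\beta)$, for every $L$. The series (6) therefore converges uniformly in $L$, and we may take the limit term by term:

$$
\rho-\sigma_L(x)\ \longrightarrow\ \sum_{n\ge1}\bigl(1-e^{-|x|^2/4n\beta}\bigr)\varrho(n).
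$$

Rearranging gives the theorem. $\qquad\blacksquare$

## 3. Comparison with the original proof

The proof above dispenses with the cutoff $cL^2$, the comparison of sums with integrals, and the limit $c\to\infty$. It also removes the one step of the original proof that needs information about the distribution of cycle lengths.

That step is equation (3.2) of [U]. At $x=0$ it reads

$$
\lim_{L\to\infty}\sum_{n\le cL^2}\varrho_L(n)=\sum_{n\ge1}\varrho(n).
\tag{7}
$$

It says that cycles of length $1\ll n\le cL^2$ carry no mass in the limit. In [U] it is attributed to dominated convergence, with the dominating sequence left implicit.

- For $d\ge3$, a dominating sequence $Cn^{-d/2}$, with $C$ depending on $c$, comes from the additional fact that $Y(N-n)\le Y(N)$.
- For $d\le2$ this sequence is not summable. In these dimensions $cL^2\ge N$ once $c\ge\rho$ and $L\ge1$. So (7) is then equivalent to the absence of infinite cycles, which is true but needs its own argument.

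Our proof does not contain (7) in disguise, since it uses nothing about $\varrho_L$ beyond (3). For example, it applies to the artificial weights $\varrho_L(n)=\rho\,\mathbf 1\{n=\lceil L\rceil\}$, for which (7) is false.

For the same reason, the proof works for any nonnegative weights whose total mass tends to $\rho$. This includes the grand-canonical ideal gas with a volume-dependent chemical potential. It also works for periodic rectangular boxes whose sides tend to infinity at arbitrary rates, because the proof of (5) holds for every lattice of periods.

## 4. The formula in finite volume

Keeping the remainder in the pairing of $w$ with $-w$ gives an error bound that is uniform in the cycle length.

**Theorem 2.** *For all $d\ge1$, $L>0$, $t>0$ and $x\in\mathbb R^d$,*

$$
0\le\frac{p_t(x)}{p_t(0)}-e^{-|x|^2/4t}\le\frac{8|x|^2}{L^2}.
\tag{8}
$$

*Consequently, for every $N$, $\beta$ and $\rho$,*

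$$
0\le\sigma_L(x)-\sum_{n=1}^Ne^{-|x|^2/4n\beta}\varrho_L(n)\le\frac{8\rho|x|^2}{L^2}.
\tag{9}
$$

*Proof.* The proof of (5) holds for every $t>0$. It gives the lower bound in (8) and shows that both terms of the difference lie in $[0,1]$. Both terms are products over the coordinates, and $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for numbers in $[0,1]$. So it suffices to treat $d=1$. We may also assume $0\le x\le L/2$, because both sides are even in $x$ and the right side exceeds $1$ when $|x|>L/2$.

Let $f(y)=e^{-y^2/8t}$. Since $f(y-x)f(y+x)=e^{-x^2/4t}e^{-y^2/4t}$, pairing $w=mL$ with $w=-mL$ in (1) gives

$$
\sqrt{4\pi t}\,\Bigl(p_t(x)-e^{-x^2/4t}p_t(0)\Bigr)
=\sum_{m\ge1}\bigl(f(mL-x)-f(mL+x)\bigr)^2 .
\tag{10}
$$

For $y>0$ and $u=y^2/8t$ we have $y|f'(y)|=2ue^{-u}\le1$. By the Cauchy–Schwarz inequality, the $m$-th term of (10) is at most

$$
2x\int_{mL-x}^{mL+x}\frac{dy}{y^2}
=\frac{4x^2}{m^2L^2-x^2}
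\le\frac{4x^2}{L^2}\Bigl(\frac1{m-\frac12}-\frac1{m+\frac12}\Bigr).
$$

These bounds sum to $8x^2/L^2$. Dividing (10) by $\sqrt{4\pi t}\,p_t(0)\ge1$ proves (8). To get (9), put $t=n\beta$, multiply by $\varrho_L(n)$, and sum using (3). $\qquad\blacksquare$

## 5. No subsequence is needed

Put $g_n=(4\pi n\beta)^{-d/2}$ and $\rho_c=\sum_{n\ge1}g_n\in(0,\infty]$. Let $z$ be the unique solution in $[0,1]$ of

$$
\sum_{n\ge1}g_nz^n=\min(\rho,\rho_c).
\tag{11}
$$

The values of $\varrho(n)$ below are due to Sütő [S2], whose argument uses large deviations and equivalence of ensembles. The proof here uses neither.

**Theorem 3.** *Along the full sequence $N\to\infty$, we have $\varrho_L(n)\to g_nz^n$ for every $n$. For every $x$,*

$$
\sigma_L(x)\ \longrightarrow\ \sum_{n\ge1}\frac{z^ne^{-|x|^2/4n\beta}}{(4\pi n\beta)^{d/2}}+\max(0,\rho-\rho_c).
$$

*Proof.* Fix the cube and put $r_j=Y(j-1)/Y(j)$.

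*Step 1: $r_1\le r_2\le\dots\le1$.* This says that $Y$ is nondecreasing and log-concave. It is known [LPZ, S3], and we include a proof.

Multiply in the factors of the product (2) one at a time, starting with $k=0$, whose coefficients all equal $1$. Suppose the current coefficients $A_j$ are positive, nondecreasing and log-concave, and set $A_{-1}=B_{-1}=0$. A further factor $(1-as)^{-1}$ with $a>0$ produces the coefficients

$$
B_j=A_j+aB_{j-1}=\sum_{i=0}^ja^iA_{j-i}.
$$

These are positive and nondecreasing, and

$$
B_j^2-B_{j-1}B_{j+1}=A_jB_j-A_{j+1}B_{j-1}
=\sum_{i=0}^ja^i\bigl(A_jA_{j-i}-A_{j+1}A_{j-i-1}\bigr)\ge0 .
$$

The coefficients of the partial products increase to $Y(j)$, so $Y$ inherits both properties.

*Step 2: nearby ratios are almost equal.* Dividing (4) by $Y(j-1)$ gives

$$
\frac j{r_j}=\sum_{n=1}^jq_n\prod_{i=1}^{n-1}r_{j-i}.
$$

By Step 1 the right side is nondecreasing in $j$. (This is the classical log-convexity of $j!\,h_j$ for the complete symmetric functions $h_j$ of positive variables.) Hence $\frac jNr_N\le r_j\le r_N$ for $j\le N$. Write $z_L=r_N$ and multiply these inequalities over $N-n<j\le N$:

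$$
\Bigl(1-\frac nN\Bigr)^nz_L^n\ \le\ \frac{Y(N-n)}{Y(N)}\ \le\ z_L^n
\qquad(1\le n\le N).
\tag{12}
$$

*Step 3: the limit.* Take any subsequence along which $z_L$ converges, say to $\zeta\in[0,1]$. Since $p_{n\beta}(0)\to g_n$, (12) gives $\varrho_L(n)\to g_n\zeta^n$ along it.

If $\zeta=1$, Fatou's lemma gives $\rho_c\le\rho$, so $\zeta$ solves (11).

If $\zeta<1$, then (1) and (12) give $\varrho_L(n)\le p_\beta(0)z_L^n$. For large $L$ this is bounded by a fixed summable geometric sequence. Dominated convergence gives $\sum_ng_n\zeta^n=\rho$. Thus $\rho\le\rho_c$, and again $\zeta$ solves (11).

So $z$ is the only limit point of $z_L$, and $\varrho_L(n)\to g_nz^n$ along the full sequence. By (11), $\varrho(\infty)=\max(0,\rho-\rho_c)$. The argument of §2 applies along any sequence of cubes on which every $\varrho_L(n)$ converges, and it gives the stated limit of $\sigma_L(x)$. $\qquad\blacksquare$
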